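\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Ade}{{\mathbf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Conjugacy and finiteness for rational orbits]
{Conjugacy and finiteness theorems for rational orbits over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

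\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group acting on an affine variety $V$ over an
arbitrary field $k$. We prove that if the limit of $v\in V$ along a
$k$-defined cocharacter $\lambda$ is $G(k)$-conjugate to $v$, then the
conjugating element can be taken in the unipotent group attached to $\lambda$.
We also prove that cocharacter-closure partially orders the $G(k)$-orbits, with
a bound on the length of chains that is uniform over all extensions of $k$.
This settles the conjugacy and antisymmetry problems left open by Bate, Herpel,
Martin and R\"ohrle. For reductive $G$ we then show that over a local field the
cocharacter-closed orbits are the closed ones and form a locally compact
Hausdorff quotient, and that over a global function field they are exactly the
orbits satisfying the finiteness theorem of Borel and Harish-Chandra.
No assumption is made on stabilizers.
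\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field, let $G$ be a smooth affine $k$-group and let $V$ be an
affine $G$-variety over $k$. A subset of $V$ is \emph{cocharacter-closed over
$k$} if it contains all limits of its points along $k$-defined cocharacters of
$G$. This notion was developed in \cite{GIT}, \cite{BHMR} and
\cite{BHMR:buildings} as a replacement for Zariski-closedness in the study of
$G(k)$-orbits. We write $G(k)\cdot w\prec G(k)\cdot v$ if $w$ lies in the
smallest cocharacter-closed set containing $G(k)\cdot v$.

Much of the geometric theory of orbits rests on one fact: an orbit in the
boundary of another has smaller dimension. When $k$ is not perfect, a limit of
$v$ can leave $G(k)\cdot v$ while staying in the geometric orbit, even if $k$
is separably closed. Dimension then gives no information, and it was not known
whether $\prec$ is antisymmetric; see \cite[Sec.~7]{BHMR}. The aim of this
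paper is to supply a dimension function that does see rational orbits, and to
draw the consequences.

Our first main result is a conjugacy theorem. For a cocharacter $\lambda$, let
$U_\lambda$ be the group of $g\in G$ with
$\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}=1$. If $G$ is reductive, this is the
unipotent radical of the R-parabolic subgroup $P_\lambda$.

\begin{thm}
\label{thm:conj}
Let $v\in V(\ovl k)$, let $\lambda$ be a $k$-defined cocharacter of $G$, and
suppose that $v'=\lim_{a\to0}\lambda(a)\cdot v$ exists.
\begin{itemize}
\item[(i)] If $v'\in G(k)\cdot v$, then $v'\in U_\lambda(k)\cdot v$.
\item[(ii)] If $v\in V(k)$ and $v'\in G(k')\cdot v$ for some separable
extension $k'/k$, not necessarily algebraic, then $v'\in U_\lambda(k)\cdot v$.
\end{itemize}
\end{thm}

For reductive $G$, part (i) was proved for perfect $k$ in
\cite[Thm.~3.3]{GIT}, extending a result of Kraft and Kuttler. Over imperfect
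fields it was known when $G(k)\cdot v$ is cocharacter-closed
\cite[Cor.~5.1]{BHMR}, and under rationality hypotheses on the stabilizer $G_v$
\cite[Sec.~7]{BHMR}. Likewise, antisymmetry of $\prec$ was known when $G_v$ is
$k$-defined \cite[Thm.~1.5(iv)]{BHMR}. Our second main result removes this
hypothesis and gives a uniform bound as well.

\begin{thm}
\label{thm:order}
There is an integer $N$, depending only on $G$ and $V$, such that the following
hold for every field extension $k'/k$.
\begin{itemize}
\item[(i)] The relation $\prec$ is a partial order on the set of
$G(k')$-orbits in $V(\ovl{k'})$.
\item[(ii)] Every chain in this order has at most $N+1$ members. In particular,
each point of the cocharacter-closure of an orbit is reached from the orbit by
taking at most $N$ successive limits.
\end{itemize}
\end{thm}

The idea is to replace $k$ by an Artin local algebra $A$ over an algebraically
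closed field. We construct a homomorphism $k\to A$ such that a system of
equations of bounded size is solvable in $A$ if and only if it is solvable in
the separable closure $k_s$ (Proposition~\ref{prop:test}). The length of $A$ is
bounded independently of $k$, even when $k$ has infinite degree of
imperfection. Now $G(A)$ is a linear algebraic group, and $\dim G(A)\cdot v$ is
the function we want. Algebras of this kind are familiar from the theory of
prolongations and the model theory of separably closed fields (cf.\ \cite{MS}),
and Lemma~\ref{lem:greenberg} is a variant of Greenberg's approximation theorem
\cite{greenberg}, proved by the ultraproduct method of \cite{BDLD}.

We then turn to the imperfect fields of arithmetic. Over a local field, the
topological terms below refer to the topology given by the valuation.

\begin{thm}
\label{thm:local}
Let $k$ be a non-archimedean local field and let $G$ be reductive.
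\begin{itemize}
\item[(i)] A $G(k)$-orbit in $V(k)$ is closed if and only if it is
cocharacter-closed over $k$.
\item[(ii)] For $v\in V(k)$, the closure of $G(k)\cdot v$ contains exactly one
closed orbit $\pi(v)$, and $\pi(v)$ contains a limit of $v$ along a $k$-defined
cocharacter.
\item[(iii)] The set $Q$ of closed orbits, with the quotient topology for
$\pi\colon V(k)\to Q$, is locally compact and Hausdorff. The map $\pi$ takes
disjoint closed $G(k)$-stable sets to disjoint closed sets.
\end{itemize}
\end{thm}

Over the reals, results of this type are due to Birkes \cite{birkes}, Luna
\cite{luna} and Richardson--Slodowy \cite{RS}, and over local fields of
characteristic zero to Bremigan \cite{bremigan}. Parreau \cite{parreau}
constructed the Hausdorff quotient for representations of a finitely generated
group in $G(k)$. Our proof of Theorem~\ref{thm:local} is independent of the
algebra $A$: it combines the classical Cartan decomposition argument, used also
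in \cite{parreau}, with the rational Hilbert--Mumford Theorem of \cite{BHMR}.

The global counterpart uses both $A$ and Theorem~\ref{thm:conj}.

\begin{thm}
\label{thm:global}
Let $k$ be a global function field, $\Sigma$ a finite non-empty set of places
and $\OO_\Sigma$ the ring of $\Sigma$-integers. Let $G$ be connected and
reductive, let $\Gamma\subseteq G(k)$ be a $\Sigma$-arithmetic subgroup and let
$V$ be a $G$-module. For $v\in V(k)$ the following are equivalent.
\begin{itemize}
\item[(i)] $G(k)\cdot v$ is cocharacter-closed over $k$.
\item[(ii)] For every finitely generated $\OO_\Sigma$-submodule $\Lambda$ of
$V(k)$, the set $G(k)\cdot v\cap\Lambda$ meets only finitely many
$\Gamma$-orbits.
\end{itemize}
\end{thm}

The implication (i)$\Rightarrow$(ii) is the analogue of the theorem of Borel
and Harish-Chandra on integral points of closed orbits \cite[Thm.~6.9]{BHC},
and like theirs our proof starts from reduction theory. Here, however, the
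geometric orbit need be neither closed nor separable.

We do not settle the strong Centre Conjecture of \cite{stcc}, nor do we address
the Galois ascent problem studied in \cite{BHMR:buildings}. Our arguments use
neither.

Section~\ref{sec:prelims} fixes notation and records the standard facts we
need. The algebra $A$ is constructed in Section~\ref{sec:test}.
Theorems~\ref{thm:conj} and \ref{thm:order} are proved in
Section~\ref{sec:proofs}, and Theorems~\ref{thm:local} and \ref{thm:global} in
Section~\ref{sec:arith}.

\section{Notation and preliminaries}
\label{sec:prelims}

We write $k_s$ and $\ovl k$ for separable and algebraic closures of $k$, and
$Y_k(G)$ for the set of $k$-defined cocharacters of $G$. Unless stated
otherwise, $G$ is any smooth affine $k$-group. Modules for $G$ are
finite-dimensional and defined over $k$.

\subsection{Cocharacters and limits}

Let $\lambda\in Y_k(G)$. Let $P_\lambda$ be the subgroup of $g\in G$ for which
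$\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists, and let $L_\lambda$ be the
centralizer of $\lambda$. By \cite[Props.~2.1.8, 2.1.10]{CGP}, the groups
$P_\lambda$, $L_\lambda$, $U_\lambda$ are smooth,
$P_\lambda=U_\lambda\rtimes L_\lambda$, the multiplication map
$P_\lambda\times U_{-\lambda}\to G$ is an open immersion, and $U_\lambda$ is
connected, unipotent and $k$-split.

A $G$-module $V$ is the direct sum of its $\lambda$-weight spaces $V_i$. The
limit of $v$ along $\lambda$ exists if and only if $v\in V_{\geq0}$, and it is
then the component of $v$ in $V_0$. The group $P_\lambda$ preserves each
$V_{\geq i}$, and $U_\lambda$ acts trivially on $V_{\geq i}/V_{>i}$. These
statements hold for points in any $k$-algebra.

\begin{rem}
\label{rem:reduce}
Every affine $G$-variety embeds equivariantly over $k$ as a closed subvariety
of a $G$-module, so we may assume that $V$ is a module, say of dimension $m$.
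The coordinates of a point $v\in V(\ovl k)$ span a $k$-subspace $E$ of $\ovl k$
with $\dim E\leq m$. The set $V(k)\otimes_kE$ contains $v$ and is stable under
$G(k)$ and under limits along $Y_k(G)$. A basis of $E$ embeds it in $V^m(k)$,
compatibly with both operations (cf.\ \cite[Lem.~2.16]{GIT}). On replacing $V$
by $V^m$, it therefore suffices to prove Theorems~\ref{thm:conj} and
\ref{thm:order} for rational points of modules.
\end{rem}

The points obtained from $G(k)\cdot v$ by finitely many successive limits along
elements of $Y_k(G)$ form a $G(k)$-stable cocharacter-closed set. Hence this
set is the cocharacter-closure of $G(k)\cdot v$. In Section~\ref{sec:arith} we
need the rational Hilbert--Mumford Theorem \cite[Thm.~1.3]{BHMR}.

\begin{thm}
\label{thm:HM}
Let $G$ be reductive and $v\in V(k)$. The cocharacter-closure of $G(k)\cdot v$
contains exactly one cocharacter-closed $G(k)$-orbit, and this orbit contains
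the limit of $v$ along some $\lambda\in Y_k(G)$.
\end{thm}

\subsection{Separability}

Let $k$ have characteristic $p>0$ and let $(a_i)_{i\in I}$ be a $p$-basis of
$k$. We use two facts from \cite[\S26]{matsumura}. First, the $a_i$ are
algebraically independent over $\FF_p$, and $k$ is formally \'etale over
$\FF_p(a_i: i\in I)$. Second, an extension $E/k$ is separable if and only if
the absolute differentials $da_i$ are linearly independent over $E$ in the
module of differentials of $E$.

\begin{lem}
\label{lem:seppoint}
If a $k$-scheme $T$ of finite type has a point in a separable extension of $k$,
then $T(k_s)\neq\emptyset$.
\end{lem}

\begin{proof}
The residue field of the underlying point of $T$ is separable over $k$. So the
closure of this point, with its reduced structure, has a non-empty smooth open
subscheme, and the latter has a $k_s$-point.
\end{proof}

\subsection{Descent from $k_s$ to $k$}

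For reductive $G$, part (ii) below is contained in \cite[Thm.~3.1]{GIT}.

\begin{lem}
\label{lem:descent}
Let $\lambda\in Y_k(G)$ fix $w\in V(k)$. Let $J$ be the Zariski closure of the
stabilizer of $w$ in $U_\lambda(k_s)$.
\begin{itemize}
\item[(i)] $J$ is a smooth connected $k$-split unipotent $k$-group.
\item[(ii)] If $v\in V(k)$ and $w\in U_\lambda(k_s)\cdot v$, then
$w\in U_\lambda(k)\cdot v$.
\end{itemize}
\end{lem}

\begin{proof}
(i). As the closure of a Galois-stable group of $k_s$-points, $J$ is a smooth
$k$-subgroup. It is normalized by $\lambda$, since $\lambda$ fixes $w$, and it
is contracted by $\lambda$. So $J$ is the group $U_\mu$ for the evident
cocharacter $\mu$ of $J\rtimes\GG_m$, and the assertion follows.

(ii). Let $w=u\cdot v$ with $u\in U_\lambda(k_s)$. Then
$\sigma\mapsto u\,\sigma(u)^{-1}$ is a cocycle of $\Gal(k_s/k)$ with values in
$J(k_s)$. Since $J$ is split unipotent, this cocycle has the form
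$j^{-1}\sigma(j)$ with $j\in J(k_s)$. Thus $ju\in U_\lambda(k)$ and
$ju\cdot v=w$.
\end{proof}

\section{Separable points and Artin algebras}
\label{sec:test}

In the first two subsections all fields have characteristic $p>0$.

\subsection{Finite degree of imperfection}

\begin{defn}
\label{defn:Aq}
Let $K$ be a field with a finite $p$-basis $t_1,\dots,t_e$ and let $q$ be a
power of $p$. Put $A_q(K)=K\otimes_{K^q}\ovl K$. This is a $K$-algebra through
the first factor and a $\ovl K$-algebra through the second.
\end{defn}

Since $K=K^q[T_1,\dots,T_e]/(T_i^q-t_i^q)$, we have
\[
A_q(K)=\ovl K[\eps_1,\dots,\eps_e]/(\eps_1^q,\dots,\eps_e^q),
\qquad \eps_i=t_i\otimes1-1\otimes t_i .
\]
So $A_q(K)$ is local of dimension $q^e$ over $\ovl K$. The map $K\to A_q(K)$
sends $t_i$ to $t_i+\eps_i$, and its composite with the residue map is the
inclusion of $K$ in $\ovl K$. Equations over $K$ are always read in $A_q(K)$
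through this map.

\begin{lem}
\label{lem:greenberg}
Given $p,e,n,d$, there is a power $q$ of $p$ with the following property. Let
$K$ be separably closed with $[K:K^p]=p^e$. If a system of polynomial equations
over $K$ in $n$ variables, of degree at most $d$, has a solution in $A_q(K)$,
then it has a solution in $K$.
\end{lem}

\begin{proof}
We may assume that each system consists of $\binom{n+d}{d}$ equations. Suppose
the lemma is false. Then for each $r\geq1$ there is a field $K_r$ as in the
statement and a system over $K_r$ that is solvable in $A_r=A_{p^r}(K_r)$ but
not in $K_r$. Choose a $p$-basis of each $K_r$ and a non-principal ultrafilter
on the positive integers. Let $K$, $\Omega$ and $A^*$ be the ultraproducts of
the $K_r$, the $\ovl{K_r}$ and the $A_r$. By \L o\'s's theorem, $K$ is separably
closed, the chosen bases define a $p$-basis $t_1,\dots,t_e$ of $K$, and the
systems define a system over $K$ that is solvable in $A^*$ but not in $K$.

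For each $s$, truncation gives a homomorphism
$A^*\to\Omega[\eps_1,\dots,\eps_e]/(\eps_1^{p^s},\dots,\eps_e^{p^s})$. These
maps are compatible, so they define a homomorphism
$A^*\to\Omega[[\eps_1,\dots,\eps_e]]$. Let $F$ be the fraction field of this
power series ring. The composite $K\to A^*\to F$ makes $F$ an extension of $K$
in which the system has a solution. It sends $t_i$ to $t_i+\eps_i$, where the
first summand lies in $\Omega$. The derivations $\partial/\partial\eps_j$ show
that the differentials of these $e$ elements are linearly independent over $F$.
Hence $F/K$ is separable. By Lemma~\ref{lem:seppoint} the system is solvable in
$K$, a contradiction.
\end{proof}

\subsection{Bounding the degree of imperfection}

The dimension of $A_q(K)$ grows with $e$. The next result lets us fix $e$ once
and for all.

\begin{lem}
\label{lem:generic}
Let $k$ be any field of characteristic $p$ and let $n\geq0$. There is a
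separably closed extension $K$ of $k$ with $[K:K^p]=p^{n+1}$ such that every
intermediate field of transcendence degree at most $n$ over $k$ is separable
over $k$.
\end{lem}

\begin{proof}
Put $e=n+1$ and let $(a_i)_{i\in I}$ be a $p$-basis of $k$. Take indeterminates
$y_{ij}$ for $i\in I$ and $1\leq j\leq e$, and let $\Omega$ be an algebraic
closure of $k(y_{ij})$. Since $k$ is formally \'etale over
$\FF_p(a_i:i\in I)$, the inclusion $k\to\Omega$ lifts to a homomorphism
\[
\varphi\colon k\to\Omega[[t_1,\dots,t_e]]
\qquad\text{with}\qquad
\varphi(a_i)=a_i+\sum_{j=1}^ey_{ij}t_j .
\]
Let $K$ be a separable closure of the fraction field of
$\Omega[[t_1,\dots,t_e]]$, regarded as an extension of $k$ through $\varphi$.
As $\Omega$ is perfect, $t_1,\dots,t_e$ is a $p$-basis of $K$. The derivations
$\partial_j=\partial/\partial t_j$ extend to $K$, and
$\partial_j\varphi(a_i)=y_{ij}$. The $y_{ij}$ are algebraically independent
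over $\varphi(k)$, because a non-trivial relation would reduce modulo
$(t_1,\dots,t_e)$ to a non-trivial relation over $k$.

Let $\varphi(k)\subseteq E\subseteq K$, with $E$ of transcendence degree at
most $n$ over $\varphi(k)$. Suppose $E$ is not separable over $\varphi(k)$.
Then there is a relation $\sum_{i\in I_0}c_i\,d\varphi(a_i)=0$ among the
differentials of $E$, where $I_0$ is finite, $c_i\in E$, and $c_{i_0}=1$ for
some $i_0\in I_0$. Applying the derivations $\partial_j\colon E\to K$ gives
\[
\sum_{i\in I_0}c_iy_{ij}=0\qquad(1\leq j\leq e).
\]
So the field generated over $E$ by the $y_{ij}$ with
$i\in I_0\setminus\{i_0\}$ contains all the $y_{ij}$ with $i\in I_0$. Comparing
transcendence degrees over $\varphi(k)$, we get $e|I_0|\leq n+e(|I_0|-1)$. This
contradicts $e=n+1$.
\end{proof}

\subsection{Test algebras}

\begin{prop}
\label{prop:test}
Given $p\geq0$, $n$ and $d$, there is an integer $M$ with the following
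property. For every field $k$ of characteristic $p$, there are an algebraically
closed field $\Omega$, a local $\Omega$-algebra $A$ with $\dim_\Omega A\leq M$
and a ring homomorphism $k\to A$, such that
\[
T(k_s)\neq\emptyset\iff T(A)\neq\emptyset
\]
for every closed subscheme $T$ of affine $n$-space over $k$ defined by
equations of degree at most $d$.
\end{prop}

\begin{proof}
If $p=0$, take $A=\Omega=\ovl k$. Otherwise take $K$ from
Lemma~\ref{lem:generic}, take $q$ from Lemma~\ref{lem:greenberg} with $e=n+1$,
and put $\Omega=\ovl K$, $A=A_q(K)$ and $M=q^{n+1}$. The embedding $k\to K$
extends to $k_s$, which gives one implication. Conversely, if
$T(A)\neq\emptyset$, then $T$ has a $K$-point by Lemma~\ref{lem:greenberg}. Its
$n$ coordinates generate a separable extension of $k$, by
Lemma~\ref{lem:generic}. Now apply Lemma~\ref{lem:seppoint}.
\end{proof}

\section{Proofs of the main results}
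\label{sec:proofs}

Let $\Omega$ be an algebraically closed field, let $A$ be a finite-dimensional
local $\Omega$-algebra and let $k\to A$ be any ring homomorphism. Then $G(A)$
is the group of $\Omega$-points of the Weil restriction of $G_A$ from $A$ to
$\Omega$, so it is a linear algebraic group over $\Omega$
\cite[Sec.~A.5]{CGP}. If $V$ is a $G$-module, then $G(A)$ acts linearly on the
finite-dimensional $\Omega$-vector space $V(A)=V(k)\otimes_kA$. We regard
$V(k)$ as a subset of $V(A)$.

The group $G(A)$ is rarely reductive, so we need a proof of the geometric
conjugacy theorem that does not use reductivity.

\begin{lem}
\label{lem:dichotomy}
Let $V$ be a $G$-module, let $v\in V(k)$ and $\lambda\in Y_k(G)$, and suppose
that $v'=\lim_{a\to0}\lambda(a)\cdot v$ exists. Then either
$\dim G(A)\cdot v'<\dim G(A)\cdot v$ or $v'\in U_\lambda(A)\cdot v$.
\end{lem}

\begin{proof}
Write $v=\sum_{i\geq0}v_i$ with $v_i\in V_i$, and put $O=G(A)\cdot v$. The
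morphism $\Omega\to V(A)$, $a\mapsto\sum a^iv_i$, sends $a\neq0$ to
$\lambda(a)\cdot v\in O$ and sends $0$ to $v'$. So $v'$ lies in the closure of
$O$. If $v'\notin O$, the first alternative holds.

Suppose $v'\in O$. The set $B=P_\lambda(A)U_{-\lambda}(A)$ is open in $G(A)$,
and the orbit map $G(A)\to O$ at $v'$ is open. So $B\cdot v'$ is an open
neighbourhood of $v'$ in $O$, and it contains $\lambda(a)\cdot v$ for some
$a\in\Omega^*$. Since $\lambda(a)\in P_\lambda(A)$, we can write
$v=gu^-\cdot v'$ with $g\in P_\lambda(A)$ and $u^-\in U_{-\lambda}(A)$. Then
\[
g^{-1}\cdot v=u^-\cdot v'\ \in\ V_{\geq0}(A)\cap\bigl(v'+V_{<0}(A)\bigr)=\{v'\}.
\]
Write $g=ul$ with $u\in U_\lambda(A)$ and $l\in L_\lambda(A)$. Comparing the
components of weight $0$ in $v=ul\cdot v'$ gives $l\cdot v'=v'$. Hence
$v=u\cdot v'$.
\end{proof}

We can now construct the dimension function promised in the Introduction.

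\begin{prop}
\label{prop:delta}
Let $V$ be a $G$-module. There is an integer $N$ such that, for every field
extension $k'/k$, there is a function $\delta\colon V(k')\to\{0,1,\dots,N\}$
with the following properties.
\begin{itemize}
\item[(i)] If $v,w\in V(k')$ are conjugate over a separable extension of $k'$,
then $\delta(v)=\delta(w)$.
\item[(ii)] If $v'$ is the limit of $v\in V(k')$ along $\lambda\in Y_{k'}(G)$,
then either $\delta(v')<\delta(v)$ or $v'\in U_\lambda(k')\cdot v$.
\end{itemize}
\end{prop}

\begin{proof}
After adding a summand to $V$, we may assume that $G$ is a closed subgroup of
$\GL(V)$. The matrix entries and the inverse of the determinant embed $G$ in an
affine space, of dimension $n$ say. Choose $d\geq1$ such that $G$ is defined
there by equations of degree at most $d$. Take $M$ from
Proposition~\ref{prop:test} and put $N=M\dim V$. Given $k'$, let $A$ be the
algebra that the same proposition provides for $k'$, and define
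\[
\delta(v)=\dim G(A)\cdot v\ \leq\ \dim_\Omega V(A)\ \leq\ N .
\]

(i). The scheme $\{g\in G: g\cdot v=w\}$ is cut out of $G$ by linear equations.
It has a $k'_s$-point by Lemma~\ref{lem:seppoint}, so it has an $A$-point. Thus
$v$ and $w$ lie in the same $G(A)$-orbit.

(ii). The subgroup $U_\lambda$ is cut out of $G$ by the conditions
$(g-1)V_{\geq i}\subseteq V_{>i}$, which are linear in the matrix entries of
$g$ whatever $\lambda$ is. So $T=\{u\in U_\lambda:u\cdot v=v'\}$ is defined by
equations of degree at most $d$. If $\delta(v')\geq\delta(v)$, then
$T(A)\neq\emptyset$ by Lemma~\ref{lem:dichotomy}. Hence
$T(k'_s)\neq\emptyset$ by Proposition~\ref{prop:test}. Since $\lambda$ fixes
$v'$, Lemma~\ref{lem:descent}(ii) gives $T(k')\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
By Remark~\ref{rem:reduce}, it is enough to prove (ii) when $V$ is a module.
Let $\delta$ be the function of Proposition~\ref{prop:delta} for the field $k$.
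Its first property gives $\delta(v')=\delta(v)$, and then its second gives
$v'\in U_\lambda(k)\cdot v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Remark~\ref{rem:reduce}, we need only consider the $k'$-points of a fixed
module. Take $N$ and $\delta$ from Proposition~\ref{prop:delta}. Suppose that
$G(k')\cdot w\prec G(k')\cdot v$ and that these orbits are distinct. Then $w$
is obtained from a point of $G(k')\cdot v$ by finitely many limits. A limit
that stays in the same orbit preserves $\delta$, and one that leaves it lowers
$\delta$. At least one of them leaves, so $\delta(w)<\delta(v)$. Since $\delta$
takes at most $N+1$ values, both assertions follow.
\end{proof}

\begin{ex}
Let $k=\FF_p(t)$ and let $G=\GG_a\rtimes\GG_m$ act on the affine line by
$(b,s)\cdot x=s^px+b^p$. There is one geometric orbit. The point $0$ is a limit
of $t$, but it is not $G(k_s)$-conjugate to $t$. For
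$A=A_p(k)=\ovl k[\eps]/(\eps^p)$, the $p$th powers in $A$ are the constants.
So the $G(A)$-orbit of $t+\eps$, the image of $t$, has dimension $2$, while
that of $0$ has dimension $1$.
\end{ex}

\section{Applications to local and global fields}
\label{sec:arith}

In this section $G$ is reductive. Fix a maximal $k$-split torus $S$ and a
minimal $k$-parabolic subgroup $P_0\supseteq S$ of $G^0$. We regard $V$ as a
closed subvariety of a $G$-module, and write $v_\chi$ for the component of $v$
in the $S$-weight space of weight $\chi$.

\begin{rem}
\label{rem:signs}
Let $(\lambda_n)$ be a sequence in $Y_k(S)$. After passing to a subsequence, we
may assume for each of the finitely many weights $\chi$ that
$\langle\chi,\lambda_n\rangle$ tends to $+\infty$, is constant, or tends to
$-\infty$. For large $m$, the cocharacter $\lambda=\lambda_m-\lambda_1$ then has
$\langle\chi,\lambda\rangle$ positive, zero or negative, respectively. We call
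$\lambda$ a \emph{direction} of the subsequence.
\end{rem}

\subsection{Local fields}

Let $k$ be a non-archimedean local field with uniformizer $\varpi$. By the
Cartan and Iwasawa decompositions \cite[Sec.~4.4]{BT}, there is a compact
subset $C$ of $G(k)$ with
\begin{equation}
\label{eq:cartan}
G(k)=C\cdot\{\lambda(\varpi):\lambda\in Y_k(S)\}\cdot C=C\cdot P_0(k).
\end{equation}
(Here we use that $C_{G^0}(S)(k)/S(k)$ is compact and that $G(k)/G^0(k)$ is
finite.) We also use the fact that every $G(k)$-orbit in $V(k)$ is locally
closed \cite[Appendix]{BZ}; see also \cite{GGMB}. Fix a norm on the ambient
module. For $v\in V(k)$, let $\pi(v)$ denote the cocharacter-closed orbit given
by Theorem~\ref{thm:HM}. By uniqueness, $\pi(v)$ does not change when $v$ is
replaced by a $G(k)$-conjugate or by a limit along an element of $Y_k(G)$.

\begin{lem}
\label{lem:local}
\begin{itemize}
\item[(i)] If $v_n\to v$ and $g_n\cdot v_n\to w$ in $V(k)$, with
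$g_n\in G(k)$, then $\pi(v)=\pi(w)$.
\item[(ii)] There is a constant $c$ such that, for every $v\in V(k)$, the orbit
$\pi(v)$ contains a point of norm at most $c\|v\|$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Write $g_n=c_n\lambda_n(\varpi)c_n'$ as in \eqref{eq:cartan}. Passing to a
subsequence, we may assume that $c_n$ and $c_n'$ converge. Replacing $v_n$ by
$c_n'\cdot v_n$, and $v$ and $w$ by suitable conjugates, we may then assume that
$g_n=\lambda_n(\varpi)$. Pass to a subsequence with a direction $\lambda$. We
have
\[
w_\chi=\lim_{n\to\infty}\varpi^{\langle\chi,\lambda_n\rangle}(v_n)_\chi .
\]
So $w_\chi=0$ if $\langle\chi,\lambda\rangle>0$, and $v_\chi=0$ if
$\langle\chi,\lambda\rangle<0$, while $w_\chi=\lambda_1(\varpi)\cdot v_\chi$ if
$\langle\chi,\lambda\rangle=0$. Thus the limit of $v$ along $\lambda$ and the
limit of $w$ along $-\lambda$ exist and are $G(k)$-conjugate.

(ii). Every element of $Y_k(G)$ is $G(k)$-conjugate to some $\mu\in Y_k(S)$
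with $P_0\subseteq P_\mu$. By Theorem~\ref{thm:HM}, there are such a $\mu$ and
some $g\in G(k)$ for which the limit of $g^{-1}\cdot v$ along $\mu$ exists and
lies in $\pi(v)$. Write $g=c_0h$ with $c_0\in C$ and $h\in P_0(k)$. Since
$h\in P_\mu(k)$, the limit of $c_0^{-1}\cdot v=hg^{-1}\cdot v$ along $\mu$
exists and is $L_\mu(k)$-conjugate to the previous one. It is a sum of
$S$-weight components of $c_0^{-1}\cdot v$, and $C$ is compact. This gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
A limit along $\lambda\in Y_k(G)$ is the limit of the sequence
$\lambda(\varpi^n)\cdot v$. So closed $G(k)$-stable sets are
cocharacter-closed, and $\pi(v)$ lies in the closure of $G(k)\cdot v$. By
Lemma~\ref{lem:local}(i), $\pi$ is constant on this closure.

Suppose $G(k)\cdot v$ is cocharacter-closed and $w$ lies in its closure. Then
$\pi(w)=G(k)\cdot v$, so each of the two orbits lies in the closure of the
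other. Being locally closed, they coincide. This proves (i), and (ii) follows.

For (iii), let $X\subseteq V(k)$ be closed and $G(k)$-stable. Then $\pi(X)$ is
the set of closed orbits contained in $X$. In particular, disjoint such sets
have disjoint images. To see that $\pi(X)$ is closed, let $v_n\to v$ with
$\pi(v_n)\subseteq X$. By Lemma~\ref{lem:local}(ii) we can choose a bounded
sequence $z_n\in\pi(v_n)$, and we may assume that it converges to some
$z\in X$. Choose $g_n\in G(k)$ with $\|g_n\cdot v_n-z_n\|\to0$. Then
Lemma~\ref{lem:local}(i) gives $\pi(v)=\pi(z)\subseteq X$, as required.

Taking complements, we see that for every open $G(k)$-stable set
$D\subseteq V(k)$, the set $Q_D$ of closed orbits contained in $D$ is open in
$Q$. Let $v$ and $w$ lie in distinct closed orbits. By
Lemma~\ref{lem:local}(i), they have compact open neighbourhoods $B$ and $B'$
such that $D=G(k)\cdot B$ and $D'=G(k)\cdot B'$ are disjoint. Then $Q_D$ and
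$Q_{D'}$ separate $\pi(v)$ from $\pi(w)$, so $Q$ is Hausdorff. Finally, for any
compact open neighbourhood $B$ of $v$, the compact set $\pi(B)$ contains the
open neighbourhood $Q_{G(k)\cdot B}$ of $\pi(v)$. So $Q$ is locally compact.
\end{proof}

The space $Q$ can be much larger than the algebraic quotient suggests.

\begin{ex}
Let $k=\FF_2((t))$ and let $G=\SL_2$ act on binary quadratic forms. The forms
$f=ax^2+cy^2$ make up a submodule of the nullcone. On it $G(k)$ acts by
matrices with entries in $k^2$ and determinant $1$, so the Wronskian
$\omega(f)=a\,\frac{dc}{dt}-c\,\frac{da}{dt}$ is a continuous $G(k)$-invariant.
If $\omega(f)\neq0$, then $f$ has no non-trivial zero over $k$. It then has no
limit along a non-zero element of $Y_k(G)$, so its orbit is closed. As $\omega$
is unbounded, the fibre of $Q\to(V/\!/G)(k)$ over the origin is not compact.
\end{ex}

\subsection{Global fields}

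Keep the notation of Theorem~\ref{thm:global}, and let $p$ be the
characteristic of $k$. Let $\Ade$ be the ring of adeles and $\Ade^\Sigma$ the
ring of adeles without components at $\Sigma$. For an affine $k$-variety $X$,
call a subset of $X(k)$ \emph{$\Sigma$-bounded} if it is relatively compact in
$X(\Ade^\Sigma)$. Equivalently, every $f\in k[X]$ maps it into a fractional
ideal of $\OO_\Sigma$. The group $\Gamma$ is commensurable with the
intersection of $G(k)$ and a compact open subgroup of $G(\Ade^\Sigma)$. So
$\Gamma$ is $\Sigma$-bounded, and every $\Sigma$-bounded subset of $G(k)$ lies
in finitely many cosets $\Gamma\gamma$.

Let $\varpi$ be an idele that is a uniformizer at one place of $\Sigma$ and is
$1$ at all other places. We use reduction theory \cite{harder},
\cite{springer} in the following form: there is a compact subset $C$ of
$G(\Ade)$ with
\begin{equation}
\label{eq:reduction}
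G(\Ade)=C\cdot\{\lambda(\varpi):\lambda\in Y_k(S)\}\cdot G(k).
\end{equation}
Indeed, an element of a Siegel set has the form $\kappa\lambda(\varpi)h$, where
$\kappa$ and $\lambda(\varpi)h\lambda(\varpi)^{-1}$ lie in fixed compact sets.

Inseparability enters through the next lemma. The point of the proof is that a
power of a coordinate of $u$ can be recovered polynomially from the coordinates
of $u\cdot w$ over $k^q$, even when it cannot be recovered from those over $k$.

\begin{lem}
\label{lem:unipotent}
Let $\lambda\in Y_k(G)$ fix $w\in V(k)$, and let $u_n\in U_\lambda(k)$ be such
that the sequence $(u_n\cdot w)$ is $\Sigma$-bounded. Then there is a
$\Sigma$-bounded sequence $(b_n)$ in $U_\lambda(k)$ with
$b_n\cdot w=u_n\cdot w$.
\end{lem}

\begin{proof}
Put $U=U_\lambda$. Let $H$ be the scheme-theoretic stabilizer of $w$ in $U$,
and let $J\subseteq H$ be as in Lemma~\ref{lem:descent}. The quotient $X=U/J$
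is affine, being a homogeneous space of a connected unipotent group. As $J$ is
split unipotent, the $J$-torsor $U\to X$ has a section $s$ over $k$. Put
$b_n=s(u_nJ)$. It suffices to show that for each $f\in k[X]$ the values
$f(u_nJ)$ lie in a fractional ideal.

The open subscheme $H\setminus J$ of $H$ has no $k_s$-points. Cover it by
finitely many affine open subschemes and apply Lemma~\ref{lem:greenberg} with
$K=k_s$. We obtain a power $q$ of $p$ such that $H\setminus J$ has no points in
the local ring $A=A_q(k_s)=A_q(k)$. This means that the reduction map
$\rho\colon U(A)\to U(\ovl k)$ sends $H(A)$ into $J(\ovl k)$. Therefore
$u\mapsto f(\rho(u)J)$ is a regular function on the homogeneous space
$U(A)/H(A)$ over $\ovl k$, where $H(A)$ has its reduced structure.

The orbit map from $U(A)/H(A)$ to $U(A)\cdot w$ is a bijective equivariant
morphism of homogeneous spaces, so it is finite and purely inseparable. As the
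orbit is smooth, some $p^m$th power of our function is regular on it. The group
$U(A)$ is unipotent, so the orbit is closed in $V(A)$
\cite[Prop.~4.10]{borel}. Hence there is a polynomial function $F$ on the
$\ovl k$-vector space $V(A)=V(k)\otimes_{k^q}\ovl k$ such that
\[
f(uJ)^{p^m}=F(u\cdot w)\qquad\text{for all }u\in U(k).
\]

Choose a basis of $V(k)$ over $k^q$. Then $F(u\cdot w)$ is a polynomial with
coefficients in $\ovl k$ in the coordinates of $u\cdot w$, which lie in $k^q$.
Applying a $k$-linear retraction $\ovl k\to k$ to both sides, we may take the
coefficients in $k$. The vectors $u_n\cdot w$ lie in a finitely generated
$\OO_\Sigma$-module. This module is also finitely generated over the subring
$\OO_\Sigma^{\,q}$ of $q$th powers. So their coordinates lie in a fractional
ideal, and hence so do the elements $f(u_nJ)^{p^m}$. The same then holds for
the $f(u_nJ)$.
\end{proof}

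\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i)$\Rightarrow$(ii). Suppose there are $\gamma_n\in G(k)$ such that the points
$\gamma_n\cdot v$ lie in $\Lambda$ and in pairwise distinct $\Gamma$-orbits.
Let $g_n\in G(\Ade)$ have component $\gamma_n$ outside $\Sigma$ and component
$1$ at $\Sigma$. Then $(g_n\cdot v)$ is relatively compact in $V(\Ade)$. By
\eqref{eq:reduction}, write $g_n=c_n\lambda_n(\varpi)h_n$ with $c_n\in C$ and
$h_n\in G(k)$. Looking at the components outside $\Sigma$, we see that
$(\gamma_nh_n^{-1})$ is $\Sigma$-bounded.

Put $w_n=h_n\cdot v\in V(k)$. The sequence
$\lambda_n(\varpi)\cdot w_n=c_n^{-1}g_n\cdot v$ is relatively compact in
$V(\Ade)$. In particular, $(w_n)$ is $\Sigma$-bounded. Pass to a subsequence
with a direction $\lambda$. If $\langle\chi,\lambda\rangle<0$, then
$(w_n)_\chi=0$ for large $n$, by the product formula. If
$\langle\chi,\lambda\rangle=0$, then the $(w_n)_\chi$ lie in a compact subset of
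$V(\Ade)$. They take only finitely many values, since $V(k)$ is discrete and
closed in $V(\Ade)$. After passing to a further subsequence, all the $w_n$
therefore have the same limit $w$ along $\lambda$.

As $G(k)\cdot v$ is cocharacter-closed, $w$ is $G(k)$-conjugate to each $w_n$.
By Theorem~\ref{thm:conj}, $w_n\in U_\lambda(k)\cdot w$. So
Lemma~\ref{lem:unipotent} gives a $\Sigma$-bounded sequence $(b_n)$ in $G(k)$
with $w_n=b_n\cdot w$. Now
\[
\gamma_n\cdot v=(\gamma_nh_n^{-1})\,b_n\cdot w ,
\]
and the elements $\gamma_nh_n^{-1}b_n$ form a $\Sigma$-bounded subset of
$G(k)$. They lie in finitely many cosets $\Gamma\gamma$, so the points
$\gamma_n\cdot v$ lie in finitely many $\Gamma$-orbits. This is a
contradiction.

(ii)$\Rightarrow$(i). Let $v'$ be the limit of $v$ along $\lambda\in Y_k(G)$,
and let $\Lambda$ be generated by the $\lambda$-weight components of $v$.
Choose a place $\nu\notin\Sigma$ and a non-zero $a\in\OO_\Sigma$ with
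$|a|_\nu<1$. The points $\lambda(a^n)\cdot v$, $n\geq1$, lie in $\Lambda$ and
converge to $v'$ in $V(k_\nu)$. By (ii), a single $\Gamma$-orbit contains them
for infinitely many $n$. The closure of $\Gamma$ in $G(k_\nu)$ is compact, so
$v'\in G(k_\nu)\cdot v$. Since $k_\nu/k$ is separable,
Theorem~\ref{thm:conj}(ii) gives $v'\in G(k)\cdot v$.
\end{proof}

\end{document}
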